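# Exact weak-noise laws for current, efficiency and mass separation in Brownian motors driven by non-Gaussian noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the weak-noise behavior of a cold ratchet driven by colored $q$-Gaussian noise, without assuming a long correlation time. For $1<q<5/3$ the current is a power of the noise intensity with an explicit, mass-dependent coefficient. For Gaussian noise it is exponentially small, so the enhancement is unbounded. In the overdamped regime we determine the optimal $q$ and the maximal values of both current and efficiency. We also find the largest current that any symmetric noise of small prescribed variance can produce. With inertia, any positive load in the range considered sends light and sufficiently heavy particles in opposite directions.

## I. Introduction

Ratchets turn unbiased nonequilibrium fluctuations into directed motion, and serve as models of molecular motors and of sorting devices [1–3]. Their performance depends on the whole distribution of the forcing, and not only on its variance and correlation time [4].

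Bouzat and Wio [5] examined this dependence with a colored noise whose distribution has power-law tails for $q>1$ and is Gaussian for $q=1$ [6]. Simulations and an adiabatic approximation showed that $q>1$ can raise the current and the efficiency. A sequel [7] traced the gain to the tails and followed the optimal $q$ numerically. Discrete ratchets and time-asymmetric forcing were treated later [8]. These works left the size of the gain and the location of the optimum without an analytical law. For inertial particles, Ref. [5] found no improvement in mass separation once variance and correlation time were held fixed.

Weak-noise asymptotics are available for Lévy ratchets [9] and for escape under white non-Gaussian noise [10]. In those problems the noise has independent increments with jumps. The forcing considered here is continuous and correlated, and a large value of it carries the particle over many barriers.

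We show that this problem can be solved at weak noise. The reason is that a noise with $q>1$ evolves ever more slowly at the large amplitudes that produce transport. We prove that the overdamped adiabatic formula becomes exact at every correlation time, and we find the formula that replaces it for inertial particles. These laws give the optimal $q$, which we then compare with the best of all symmetric noises.

We first describe the model and the noise. We then take the two viewpoints of Ref. [5] in turn, fixing first the parameters of the noise generator and then the variance and correlation time of its output. We end with the conclusions and their limits.

## II. Framework

With unit friction, the particle obeys

$$m\ddot x=-\dot x-g(x)+\xi(t)+\eta(t),\qquad g=V'+F. \tag{1}$$

The potential $V$ is smooth with period $L$, and $F\ge0$ is the load. The thermal noise has $\langle\xi(t)\xi(t')\rangle=2T\delta(t-t')$. We take $T=0$ unless stated otherwise.

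Let $f_+=\max g$ and $f_-=\min g$. We assume that $g'$ vanishes only at one maximum and one minimum per period, and that

$$f_-\le-4f_+<0. \tag{2}$$

This covers the potential used for the overdamped motor in Ref. [5], where $F=0.1$ and $g=1.1-e^{16\cos x}/I_0(16)$. Indeed, $e^{-\alpha}I_0(\alpha)\le\sqrt{\pi/8\alpha}$ gives $f_-<-5.2$, while $f_+<1.1$.

Brackets denote averages in a stationary state of $(x\bmod L,\dot x,\eta)$, and the results hold for every such state. The current and the efficiency are

$$J=\langle\dot x\rangle/L,\qquad \varepsilon=FLJ/\langle\eta\dot x\rangle .$$

The letters $c,C$ denote positive constants independent of the noise strength.

The forcing is generated from a unit white noise $\zeta$ by

$$\dot\eta=b(\eta)+\sqrt{2B}\,\zeta,\qquad b(\eta)=-\frac{\eta/\tau}{1+(q-1)\tau\eta^2/2D},\qquad B=\frac D{\tau^2}. \tag{3}$$

For $1<q<5/3$, put $n=(3-q)/(q-1)>2$ and $\omega^2=(n+1)D/\tau$. The stationary density is

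$$P(f)=\frac{\kappa}{(\omega^2+f^2)^{(n+1)/2}},\qquad \kappa=c_n\omega^n,\qquad c_n=\frac{\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2)}. \tag{4}$$

Its variance is $D_{ng}\equiv\sigma^2=\omega^2/(n-2)=2B\tau/(5-3q)$. The generator of $\eta$ is $B\mathcal L$, where $\mathcal L\varphi=(P\varphi')'/P$. Since $b=BP'/P$, integration by parts gives

$$\langle|\eta b|\rangle=B,\qquad \langle b^2\rangle=-B\langle b'\rangle\le B/\tau. \tag{5}$$

We also need the response to a constant force $\eta=f$. For $m>0$ the phase portrait on the cylinder is classical [11]:

- For $f_-<f<f_+$ there is one sink and one saddle. Outside $[f_-,f_+]$ there are no equilibria.
- There are retrapping forces $f_-\le r_-<F<r_+\le f_+$ such that a periodic orbit exists exactly when $f\notin[r_-,r_+]$. This running cycle is unique, hyperbolic and attracting. Its velocity has the sign of $f-F$.
- For $r_-<f<r_+$ every orbit tends to an equilibrium, and there is no homoclinic loop.

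Let $v_m(f)$ be the mean velocity on the cycle, and zero when there is no cycle. For $m=0$ we set $r_\pm=f_\pm$, and $v_0(f)=L/\int_0^L(f-g)^{-1}dx$ outside $[f_-,f_+]$.

With $S(f)=f|f|^{n+1}$, define $h=0$ on $[r_-,r_+]$, $h=1$ outside $[f_-,f_+]$, and

$$h(f)=\frac{S(f)-S(r_\pm)}{S(f_\pm)-S(r_\pm)}\quad\text{between } r_\pm \text{ and } f_\pm. \tag{6}$$

When $r_-<0$, the coefficient that will govern the current is

$$A_n(m)=\int_{-\infty}^{\infty}h(f)\,v_m(f)\,|f|^{-n-1}df. \tag{7}$$

This coefficient is positive for all $n\ge2$. On a cycle the spatial average of $\dot x$ is $f-F$. The time average of the speed cannot exceed its spatial average, so $|v_m(f)|\le|f-F|$. At the minimum of $\dot x$ we have $\dot x=f-g$, so $v_m(f)\ge f-f_+$ for $f>f_+$. Also $h(f)\le\min\{1,|f/f_-|^{n+2}\}$ for $f<0$. Using these bounds, Eq. (2) and $F<f_+$, we get

$$n(n-1)f_+^{\,n-1}A_n(m)\ \ge\ 1-4^{1-n}\frac{(n+2)(11n-3)}{24}\ \ge\ \frac5{24}. \tag{8}$$

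We close this section with the correlation time $\tau_{ng}=\sigma^{-2}\int_0^\infty\langle\eta(t)\eta(0)\rangle dt$. The process is reversible, so the spectral theorem gives

$$\sigma^2\tau_{ng}=\sup_\varphi\big[2\langle\eta\varphi\rangle-B\langle\varphi'^2\rangle\big].$$

Here $\langle\eta\varphi\rangle=\int G\varphi'$, with $G=(\omega^2+f^2)P/(n-1)$. The supremum is therefore $B^{-1}\int G^2/P$, which yields

$$\tau_{ng}=\frac{(n+1)(n-3)}{(n-1)(n-4)}\,\tau=\frac{2(3-2q)}{(2-q)(7-5q)}\,\tau\qquad(1\le q<7/5). \tag{9}$$

For $q\ge7/5$ it is infinite. This threshold is known for the same diffusion in optical lattices [12]. Equation (9) replaces the fits used in Refs. [5,7,13], which place the divergence at $5/3$.

## III. Case I: Fixed $D$ and $\tau$

### A. Overdamped system

Set $m=0$ and write $A_n=A_n(0)$. In the first result we allow any $T\ge0$, and $v^T(f)$ denotes the mean velocity under a constant force. Fix $0<a<f_+$ and put $\Delta_T=\max|v^T(\pm a)|$. Then $\Delta_0=0$, and $\Delta_T\le Ce^{-c/T}$ at low temperature by the Arrhenius law [2].

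**Result 1.** *For $2<n\le N$ and $B^{1/3}\le a/2$,*

$$\big|LJ-\langle v^T(\eta)\rangle\big|\le C\kappa B^{1/3}+4\Delta_T, \tag{10}$$

*where $C$ depends only on $g$, $a$ and $N$. In particular, at $T=0$,*

$$LJ=\kappa\,\big[A_n+O(\omega^2+B^{1/3})\big]. \tag{11}$$

Thus $J\propto D^{(3-q)/(2q-2)}$ as $D\to0$, however short the fixed time $\tau$ is.

*Proof.* Solutions with the same thermal noise remain ordered, and they increase with the force. Under a constant force, the mean displacement in a time $s$ therefore varies by at most $L$ with the starting point. Its stationary average is $sv^T(f)$, so it always lies within $L$ of this value. Moreover $v^T$ is nondecreasing and $|v^T(f)-f|\le|f_-|$.

Choose a nondecreasing $\Phi$ with $\Phi(x+L)=\Phi(x)+L$ and

$$T\Phi''+(a-g)\Phi'\le v^T(a). \tag{12}$$

For $T=0$, any smooth $\Phi'$ supported in $\{g>a\}$ will do. For $T>0$, equality holds with $\Phi'\propto\int_{x-L}^x\exp[T^{-1}\int_y^x(g-a)]\,dy$. By stationarity, $sLJ=\langle\Phi(x(s))-\Phi(x(0))\rangle$.

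Let $M=\max_{[0,s]}\eta$, and condition on $x(0)$ and on the path of $\eta$. If $|M|\le a$, Eq. (12) bounds the mean increment of $\Phi$ by $sv^T(a)\le s[v^T(M)+2\Delta_T]$. Otherwise we compare with the constant force $M$. The oscillation of $\Phi-x$ is at most $L$, so the increment is at most $sv^T(M)+2L$. Hence

$$LJ\le\langle v^T(M)\rangle+2\Delta_T+\frac{2L}{s}\Pr(|M|>a). \tag{13}$$

Take $s=B^{-1/3}$ and $d=\sqrt{sB}=B^{1/3}$. For $|y|\ge a$, let $\varphi$ rise smoothly from 0 to 1 on $[y-d,y]$, with $|\varphi''|\le C/d^2$. Itô's formula, stopped when $\eta$ first reaches $[y,\infty)$, gives

$$\Pr(M>y)\le\langle\varphi\rangle+sB\int|(P\varphi')'|\le\Pr(\eta>y)+Cd\,\kappa|y|^{-n-1}.$$

Integrate this against $dv^T(y)$. The interval $|y|<a$, where the estimate is not available, contributes at most $2\Delta_T$. We find

$$\langle v^T(M)\rangle\le\langle v^T(\eta)\rangle+Cd\kappa+2\Delta_T,\qquad \Pr(|M|>a)\le C\kappa .$$

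With Eq. (13), this proves the upper bound in Eq. (10). The lower bound follows from the same argument applied to $(-x,-\eta)$. Equation (11) follows from Eq. (4), because $v_0$ vanishes near $f=0$. ∎

The leading law $LJ\sim\kappa A_n$ persists when $T\ln(1/D)\to0$. In that case $\Delta_T=o(\kappa)$ and $v^T\to v_0$, so dominated convergence applies.

At $T=0$ we also have $LJ=\langle(\eta-g)\Phi'\rangle$. This identity and its mirror image show that any noise satisfies

$$|J|\le C\big\langle(|\eta|-a)_+\big\rangle. \tag{14}$$

For $q=1$ this gives $|J|\le Ce^{-a^2/2\sigma^2}$ at small $\sigma$. For $1\le q\le4/3$, that is $n\ge5$, it gives $|J|\le C\langle\eta^4\rangle\le9C\sigma^4$.

We now turn to the efficiency. We retain the term $\langle\eta V'\rangle$ in the input power, which was neglected in Ref. [5]. By an optimal $q^*$ we mean any value that attains the supremum up to a factor $1+o(1)$.

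**Result 2.** *Let $F>0$, fix $\tau$, and let $D\to0$. For each $1<q<5/3$ the efficiency is of exact order $D^{(5-3q)/(2q-2)}$. For $q=1$ it is $O(e^{-c/D})$. With $\Lambda=\ln(1/D)$, the optimum over $1\le q<5/3$ obeys*

$$\varepsilon_{\max}\sim FA_2\,\frac{\ln\Lambda}{\Lambda},\qquad \frac53-q^*\sim\frac49\,\frac{\ln\Lambda}{\Lambda}. \tag{15}$$

*Proof.* Put $u=\dot x=\eta-g(x)$. The input power is $\Pi=\langle\eta u\rangle=\langle u^2\rangle+FLJ$. Let $Q=\langle\eta^2\mathbf 1_{|\eta|>a}\rangle$, with $a$ small and fixed. We claim that, uniformly for $2<n\le N$,

$$\max\{cB,\ Q-C\kappa\}\le\langle u^2\rangle\le Q+C(B+\kappa). \tag{16}$$

By Eqs. (3) and (5), the root mean square of $\eta(\tau)-\eta(0)$ is at least $(\sqrt2-1)\sqrt{B\tau}$. Since $\eta=u+g(x)$, it is at most $(2+\tau\max|g'|)\langle u^2\rangle^{1/2}$. Hence $\langle u^2\rangle\ge cB$, uniformly in $1\le q<5/3$.

For $|\eta|>a$ we have $|u^2-\eta^2|\le C|\eta|$, so this region contributes $Q+O(\kappa)$. It remains to bound $Z=\langle u^2\mathbf 1_{|\eta|\le a}\rangle$ from above.

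Choose a smooth periodic $\rho>0$ with $\int_0^L\rho g=0$. Choose a smooth periodic $\chi$ that vanishes at both zeros of $g$ and has $\chi'=\rho$ near them. Then $|\chi|\le C|g|$. Let $\theta$ be smooth and compactly supported, with $\theta(\eta)=\eta$ for $|\eta|\le a$. Define the periodic function

$$Y=\int_0^x\rho g-\theta(\eta)\chi(x).$$

For $|\eta|\le a$,

$$u\,\partial_xY=-\rho u^2+\eta u(\rho-\chi')\le-\tfrac12\rho u^2 .$$

The inequality holds for small $a$ because $|g|$, and hence $|u|$, is bounded below wherever $\rho\ne\chi'$.

Stationarity gives $\langle u\,\partial_xY\rangle=\langle\chi\,(B\theta''+b\theta')\rangle$. The region $|\eta|>a$, where $|b|\le(n+1)B/a$, contributes $O(\kappa+B)$ to this identity. Elsewhere we use $|\chi|\le C(|\eta|+|u|)$ and Eq. (5). The outcome is

$$Z\le C\big(\kappa+B+\sqrt{ZB/\tau}\big).$$

Thus $Z\le C(\kappa+B)$, which proves Eq. (16).

Put $\delta=n-2$. Then $Q/\kappa=2/\delta+O(1)$, and $B/\kappa$ is of exact order $e^{\delta\Lambda/2}$. Therefore

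$$\varepsilon=\frac{F[A_n+o(1)]}{\Pi/\kappa},\qquad \max\Big\{ce^{\delta\Lambda/2},\ \frac2\delta-C\Big\}\le\frac\Pi\kappa\le\frac2\delta+Ce^{\delta\Lambda/2}.$$

This gives the order at fixed $q$. The Gaussian bound follows from Eq. (14) and $\langle u^2\rangle\ge cB$.

For the optimum, let $\delta_0=2\ln\Lambda/\Lambda$ and fix a small $\epsilon>0$.

- At $\delta=(1-\epsilon)\delta_0$ the exponential is $o(1/\delta)$, so $\varepsilon\sim FA_2\delta/2$.
- For $\delta\le(1+\epsilon)\delta_0$ we have $\varepsilon\le[1+o(1)]FA_2\delta/2$.
- For $(1+\epsilon)\delta_0\le\delta\le3$ we have $\varepsilon=O(\Lambda^{-1-\epsilon})=o(\delta_0)$.
- For $q\le4/3$, Eq. (14) gives $\varepsilon=O(D)$.

Letting $\epsilon\to0$ and using $5/3-q\sim2\delta/9$ proves Eq. (15). ∎

The optimum balances two losses. Motion inside the wells dissipates a power of order $B$. Very large forces dissipate a power of order $\kappa/\delta$, and they push almost equally in both directions.

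### B. Inertial system

For $m>0$, locked and running states can coexist, so a static response curve does not determine the current. Hysteresis under slow periodic forcing is familiar from Josephson ratchets [14], and ideal relays driven by diffusions were analyzed in Ref. [15]. Here we derive the occupation of the running state from Eq. (1), accurately enough to resolve events of probability $\kappa$.

**Result 3.** *Fix $m>0$, $\tau$ and $1<q<5/3$, and let $D\to0$. Then*

$$LJ\sim\kappa A_n(m)>0\qquad\text{if } r_-<0, \tag{17}$$

$$LJ\to\frac{r_-^{\,n+2}}{r_-^{\,n+2}+|f_-|^{n+2}}\;v_m(0)<0\qquad\text{if } r_->0. \tag{18}$$

*For $q=1$ and $r_-<0$, the current is $O(e^{-c/D})$.*

*Proof.* Put $p=\dot x$ and $\mathcal X_f=p\,\partial_x+m^{-1}(f-g-p)\,\partial_p$. Every smooth compactly supported $\Psi(x,p,f)$ satisfies

$$\langle\mathcal X_\eta\Psi\rangle=-B\langle\mathcal L\Psi\rangle. \tag{19}$$

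*Step 1: the limiting measure.* The velocity is an exponentially weighted average of past values of $\eta-g$. Jensen's inequality gives

$$\big\langle(|p|-|f_-|-1)_+^2\big\rangle\le\big\langle(|\eta|-1)_+^2\big\rangle=O(\kappa). \tag{20}$$

Along a subsequence, the stationary law divided by $\kappa$ therefore converges on $\{f\ne0\}$ to a measure with marginal $|f|^{-n-1}df$. By Eq. (19), its conditional law at almost every $f$ is invariant under $\mathcal X_f$. By Poincaré recurrence and the Poincaré–Bendixson theorem, that law is a mixture of the sink, the saddle and the cycle. Call the three weights $\alpha(f)$, $\beta(f)$ and $\hat h(f)$.

*Step 2: the weights of attractors are concave.* We use Wilson's theorem [16]. A compact asymptotically stable set $K$ of a smooth flow has a smooth proper function $W\ge0$ on its basin that vanishes exactly on $K$ and has strictly negative derivative along the flow elsewhere.

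Apply this to $\mathcal X_{f_0}$. Set $\Theta=\psi(W)$, where $\psi$ is smooth, nonincreasing, equal to 1 near zero and equal to 0 for large arguments. The shell on which $\Theta$ varies is compact, so $\mathcal X_f\Theta\ge0$ for all $f$ in an interval around $f_0$. For $\varphi\ge0$ supported in that interval, Eq. (19) gives

$$0\le\langle\varphi(\eta)\,\mathcal X_\eta\Theta\rangle=-B\langle\Theta\,\mathcal L\varphi\rangle. \tag{21}$$

Let $w(f)$ be the mean of $\Theta$ conditional on $\eta=f$. Equation (21) says that $\int w\,(P\varphi')'\le0$. In other words, $w$ is concave in the variable $(n+2)\kappa\int_0^f dy/P(y)$, which tends locally uniformly to $S(f)$. Since $0\le w\le1$, a subsequence of these functions converges locally uniformly, even at $f=0$, to a function concave in $S$.

Take $K$ to be the sink or the cycle, with $\Theta$ supported in a small neighborhood of it. Both attractors are hyperbolic and persist for nearby $f$, so the limit of $w$ is the corresponding weight. Thus $\alpha$ is concave in $S$ on $(f_-,f_+)$, and $\hat h$ is concave in $S$ on $(-\infty,r_-)$ and on $(r_+,\infty)$.

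*Step 3: transients are rare.* Let $r_-<f_0<r_+$. A point that is not an equilibrium tends either to the sink or to the saddle. In the first case take $K$ to be the sink. In the second case take $K$ to be the global attractor, which consists of the equilibria and the unstable manifold of the saddle. The point is not in this set, because there is no homoclinic loop.

In both cases $\psi$ can be chosen so that $\mathcal X_{f_0}\Theta>0$ at the point. Take $\varphi=1$ near $f_0$, with $\varphi'$ supported away from zero. The right side of Eq. (21) is then $O(B\kappa)$. A finite covering shows that

$$\Pr(\mathcal K)=O(B\kappa) \tag{22}$$

for every compact set $\mathcal K$ of nonequilibrium points $(x,p,f)$ with $r_-<f<r_+$.

*Step 4: the saddle is empty on $(r_-,r_+)$.* Near the saddle $x_1(f)$, define

$$E=\tfrac12mp^2+\int_{x_1(f)}^x(g-f).$$

Then $\mathcal X_fE=-p^2$. At the saddle, $E=\partial_fE=0$ and $\partial_f^2E=1/g'(x_1)<0$.

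Insert $\Psi=\varphi(f)\chi(x,p)\tanh(kE)$ in Eq. (19), with $k>0$. Here $\varphi\ge0$ has small support in $(r_-,r_+)\setminus\{0\}$. The cutoff $\chi\ge0$ equals 1 near the saddle and vanishes near the sink.

The term containing $\mathcal X_fE$ is nonpositive. The term containing $\mathcal X_f\chi$ is $O(B\kappa)$ by Eq. (22), uniformly in $k$. Hence $\langle\mathcal L\Psi\rangle\ge-C\kappa$. Dividing by $\kappa$ and passing to the limit gives

$$k\int\frac{\beta(f)\,\varphi(f)}{|g'(x_1)|}\,|f|^{-n-1}df\le C .$$

Since $k$ is arbitrary, $\beta=0$ and $\alpha=1$ on $(r_-,r_+)$.

*Step 5: the weights are determined.* Outside $[f_-,f_+]$ we have $\hat h=1$. Suppose $r_+<f_+$. Concave functions are continuous at interior points, so $\alpha(r_+)=1$ and $\hat h(f_+)=1$. Concavity and nonnegativity then give $\alpha\ge1-h$ and $\hat h\ge h$ on $(r_+,f_+)$. But $\alpha+\hat h\le1$, so both are equalities. The same argument applies on $(f_-,r_-)$. Thus $\hat h=h$ for every subsequence.

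*Step 6: the current.* Suppose $r_-<0$, and take $a<\min\{r_+,|r_-|\}$ small. Choose a smooth $\Phi$ with $\Phi(x+L)=\Phi(x)+L$ and $\Phi'=0$ near all equilibria with $|f|\le a$. Then $LJ=\langle p\,\Phi'(x)\rangle$.

By Eq. (20), the region $|p|>R$ contributes at most $C\kappa/R$ for large $R$. By Eq. (22), the region $|p|\le R$, $|\eta|\le a$ contributes $o(\kappa)$. In the remaining region we use the limiting measure. The mean of $p\Phi'$ is $v_m$ on a cycle and zero at an equilibrium. Letting $R\to\infty$ gives Eq. (17), whose sign follows from Eq. (8).

For $q=1$, the right sides of Eqs. (20) and (21), and the probability that $|\eta|>a$, are exponentially small. The same decomposition with fixed $R$ gives the Gaussian bound.

Finally, suppose $r_->0$. Since $\eta\to0$ in probability, every limit of the law of $(x,p)$ is invariant under $\mathcal X_0$. By the locally uniform convergence in Step 2, the cycle has weight $\lim\langle w(\eta)\rangle=h(0)$. With Eq. (20), this proves Eq. (18). ∎

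## IV. Case II: Fixed $D_{ng}$ and $\tau_{ng}$

### A. Overdamped case

Fix $1<q<7/5$ and $\tau_{ng}$, so that Eq. (9) fixes $\tau$. As $D_{ng}=\sigma^2\to0$, Eq. (11) becomes

$$LJ\sim c_n(n-2)^{n/2}A_n\,\sigma^n. \tag{23}$$

The correlation time has dropped out of the leading term. By Eq. (14), this current exceeds that of the Gaussian noise with the same variance and correlation time by a factor of at least $e^{c/D_{ng}}$. For $F>0$, Result 2 gives a factor of the same form for the efficiency.

The comparisons in Refs. [5,7] extend up to $q=5/3$, with $\tau$ adjusted through a fitted formula. Both that rule and a constant $\tau$ satisfy $\tau(q)\ge c\,(5-3q)$.

**Result 4.** *For any such rule, the optimum over $1\le q<5/3$ at fixed $D_{ng}\to0$ obeys*

$$J_{\max}\sim\frac{A_2}{eL}\,\frac{D_{ng}}{\ln(1/D_{ng})},\qquad \frac53-q^*\sim\frac4{9\ln(1/D_{ng})}. \tag{24}$$

*Proof.* The rule implies $B\le C\sigma^2$, so Eq. (23) holds uniformly for $0<\delta=n-2\le3$. With $\ell=\ln(1/\sigma)$, it reads

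$$LJ\sim c_n\delta^{\delta/2}A_n\;\sigma^2\,\delta e^{-\delta\ell}.$$

The prefactor $c_n\delta^{\delta/2}A_n$ is bounded and tends to $A_2/2$ as $\delta\to0$. The function $\delta e^{-\delta\ell}$ has its maximum $1/(e\ell)$ at $\delta=1/\ell$. The remaining range, $q\le4/3$, gives only $O(\sigma^4)$ by Eq. (14). ∎

Equation (24) agrees with the trend reported in Ref. [7], where the optimal $q$ rises as the noise weakens.

We next ask how much any other noise could gain. Optimal waveforms for adiabatic forcing were studied in Ref. [17]. The bound below places no restriction on the time scales. Its extremal pulse is the familiar least-action escape force [18]. Let $H=\int_0^L\max(g,0)\,dx$ be the height of the forward barrier.

**Result 5.** *Every stationary noise with a symmetric distribution and variance $D_{ng}$ satisfies*

$$J\le\frac{D_{ng}}{8H}. \tag{25}$$

*The supremum of $J/D_{ng}$ over these noises tends to $1/(8H)$ as $D_{ng}\to0$.*

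*Proof.* Write $g^+=\max(g,0)$ and $\eta^+=\max(\eta,0)$. The function $\int^xg^+$ increases by $H$ over each period. Hence

$$HJ=\langle g^+(\eta-g)\rangle\le\tfrac14\langle(\eta^+)^2\rangle=D_{ng}/8 .$$

For sharpness, let $x_0<x_1$ be the bottom of a well and the top of the next barrier. Let $y(t)$ travel from $x_0$ to $x_1+\epsilon$ with $\dot y=|g(y)|+\epsilon$. The force that produces this path is the pulse $\eta_*=2g^+(y)+\epsilon$, and

$$\int\eta_*^2\,dt=\int\frac{(2g^++\epsilon)^2}{|g|+\epsilon}\,dy\le4H+C\epsilon .$$

By continuity, this pulse carries every point near $x_0$ into the next well. By Eq. (2), its amplitude is below $|f_-|$ for small $\epsilon$. The reversed pulse $-\eta_*$ therefore cannot take the particle out of its well.

Apply pulses $\pm\eta_*$ with independent, equally likely signs, at intervals $t_0$ and with a uniformly random phase. This noise is stationary and symmetric. For large $t_0$ the particle relaxes near a minimum between pulses, so $J=1/(2t_0)$. Also $D_{ng}\le(4H+C\epsilon)/t_0$. Every sufficiently small variance is obtained by adjusting $t_0$, and $\epsilon$ is arbitrary. ∎

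The best $q$-noise therefore falls short of the best symmetric noise by a factor of exact order $\ln(1/D_{ng})$. A fixed $q$ with finite correlation time gives only $J=o(D_{ng}^2)$.

### B. Inertial systems

Result 3 applies at fixed $\tau_{ng}$ for each $1<q<7/5$. It remains to decide which masses fall under Eq. (17) and which under Eq. (18).

Light particles have $r_-<0$. On a cycle, $z=p+g-f$ obeys $\dot z=-z/m+g'p$. A backward cycle has $|p|\le f_+-f$, and hence $|z|\le m\max|g'|\,(f_+-f)$. At the point where $g=f_-$, the condition $p<0$ requires $|z|>f-f_-$. By Eq. (2), these inequalities are incompatible near $f=0$ whenever $m\max|V''|<4$.

For heavy particles, note that $\tfrac12mp^2+V$ has time derivative $p\,(f-F-p)$. Along its level curves with $|p|$ of order one, $p$ varies by $O(1/m)$. For $f\ne F$ and large $m$, two such curves on either side of $p=f-F$ enclose a trapping band. Therefore $r_\pm\to F$ and $v_m(f)\to f-F$ as $m\to\infty$.

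Now take any $F>0$ compatible with Eq. (2). At all sufficiently weak noise, a species with $m\max|V''|<4$ moves forward and a sufficiently heavy species moves backward. By Eq. (18), the velocity of the heavy species stays nonzero as the noise vanishes.

At $F=0$, every mass has $r_-<0$ and moves forward. Dominated convergence in Eq. (7) gives

$$\lim_{m\to\infty}A_n(m)=\frac{n+2}{3(n-1)}\Big(f_+^{\,1-n}-|f_-|^{1-n}\Big),$$

whereas $A_n(0)\le f_+^{\,1-n}/(n-1)$. The ratio of the two coefficients is at least $\frac{n+2}{3}(1-4^{1-n})$, which exceeds $1.96$ for $n>4$. The currents of an overdamped and a heavy species thus differ by an amount of order $\sigma^n$. With Gaussian noise of the same variance and correlation time, both currents are exponentially small. Non-Gaussian noise therefore does enhance mass separation at fixed $D_{ng}$ and $\tau_{ng}$, although the effect was not seen for the potential and parameters examined in Ref. [5].

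## V. Conclusions

At fixed generator parameters, we have proved the weak-noise law $LJ\sim\kappa A_n(m)$ for every mass at which the load alone cannot sustain backward running ($r_-<0$). When it can ($r_->0$), the current tends to the negative limit in Eq. (18). In the overdamped regime we have bounded the error of the adiabatic formula and found the optimal efficiency, Eq. (15).

At fixed variance and correlation time, the gain over Gaussian noise diverges exponentially as the noise weakens, and mass separation is enhanced as well. The optimal $q$-noise, Eq. (24), lies a logarithmic factor below the sharp bound for all symmetric noises, Eq. (25).

These are asymptotic statements, and the optimal values of $q$ converge only logarithmically. Thermal noise is included only in Result 1 and the remark after it. We have not treated the borderline case $r_-=0$, or potentials outside the assumptions of Sec. II, such as the biharmonic one in Ref. [5].
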